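# A Reverse One-Dimensional Algorithm for Envelope Estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The one-dimensional (1D) algorithm of Cook and Zhang is stated to be Fisher consistent and $\sqrt n$-consistent for every envelope. We give a three-dimensional example in which both statements fail. We then propose a 1D algorithm that removes immaterial directions one at a time. It has both properties for every envelope and is asymptotically equivalent to full Grassmann optimization. It also obeys a finite-sample error bound with absolute constants, which is optimal up to those constants at every parameter value with a weak signal.

## 1 Introduction

An envelope is the smallest reducing subspace of a matrix $M>0$ that contains the span of a matrix $U\ge0$. Projecting onto it removes variation that is immaterial to estimation (Cook et al. 2010). Likelihood-based estimation of a $u$-dimensional envelope in $\mathbb R^d$ is a non-convex problem on a Grassmann manifold. Cook and Zhang (2016) replaced this problem by $u$ optimizations over single directions. Their main result, Propositions 5 and 6 of the arXiv version, asserts that this 1D algorithm is Fisher consistent and $\sqrt n$-consistent whenever $M>0$.

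This article makes two advances. First, we show that the assertion is false as stated. The first direction can absorb all of $U$, which leaves nothing to identify the rest of the envelope.

Second, we show that a sequential method can have considerably stronger guarantees if it works from the orthogonal complement. Our *reverse 1D algorithm* has the following properties, with no assumption on eigenvalue multiplicities.

- It is Fisher consistent and $\sqrt n$-consistent for all $M>0$ and $U\ge0$.
- Its error satisfies an operator-norm bound in the manner of Davis and Kahan (1970). The constants do not depend on $d$, $u$ or the condition number of $M$. In the regression form of the bound, both the rate and the admissible noise level are optimal when the signal is weak.
- It agrees with the full Grassmann estimator up to $o_p(n^{-1/2})$, so it is efficient under normality.
- Each step reduces to a search over one scalar, and the successive minima reveal $u$.

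Section 2 reviews envelopes and gives the counterexample. Section 3 introduces our objective function and discusses earlier work. Section 4 contains the algorithm and the main results, and Section 5 concludes. All proofs are in the Appendix.

For a Hermitian matrix $A$ we write $A[v]=v^*Av$, and $|v|_A=A[v]^{1/2}$ when $A\geq0$. The Euclidean and operator norms are $|\cdot|$ and $\|\cdot\|$. The letters $c$ and $C$ denote positive absolute constants, and $a\lesssim b$ means $a\le Cb$.

## 2 Review of envelopes

### 2.1 Definition of an envelope

**Definition 1.** A subspace reduces a symmetric matrix $M$ if $M$ maps it into itself. For $M>0$ and $U\ge0$, the envelope $\mathcal E=\mathcal E_M(U)$ is the smallest subspace that reduces $M$ and contains $\operatorname{span}(U)$.

We assume that $0<u=\dim\mathcal E<d$. Let $\Gamma$ and $\Gamma_0$ be orthonormal bases of $\mathcal E$ and $\mathcal E^\perp$, and put
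$$P=\Gamma\Gamma^T,\qquad \Omega_0=\Gamma_0^TM\Gamma_0,\qquad S=M+U .$$
Given estimators $\hat M$ and $\hat S=\hat M+\hat U$, the full Grassmann (FG) estimator is spanned by a global minimizer of
$$J_n(G)=\log\det(G^T\hat MG)+\log\det(G^T\hat S^{-1}G)$$
over semi-orthogonal $d\times u$ matrices $G$. In the normal linear model $Y_i\sim N_d(\mu+\beta X_i,\Sigma)$, take $\hat M=S_{Y|X}$ and $\hat S=S_Y$, the residual and marginal sample covariance matrices. The FG estimator is then the maximum likelihood estimator of $\mathcal E_\Sigma(\beta\beta^T)$.

### 2.2 The 1D algorithm and an example

After finding $k$ directions, the algorithm of Cook and Zhang compresses $M$ and $U$ to their orthogonal complement, obtaining $M_k$ and $U_k$. The next direction minimizes
$$\log M_k[w]+\log (M_k+U_k)^{-1}[w]$$
over unit vectors $w$. The algorithm stops after $u$ steps.

**Proposition 1.** *Let*
$$M=\begin{pmatrix}2&1&0\\1&2&0\\0&0&4\end{pmatrix},\qquad \beta=3e_1,\qquad U=\beta\beta^T,$$
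*so that $\mathcal E=\operatorname{span}(e_1,e_2)$.*

*(a) In the population, the first direction of the 1D algorithm is $\pm e_1$. At the second step, $e_3\in\mathcal E^\perp$ is a global minimizer.*

*(b) In the normal linear model with $\Sigma=M$ and $X_i\sim N(0,1)$, let $\hat P_{\rm 1D}$ be the projection returned by the sample 1D algorithm, with global minimization at both steps. Then $\Pr(\|\hat P_{\rm 1D}-P\|>1/2)$ converges to a number in $(0,1)$.*

Both $M$ and $M+U$ have distinct eigenvalues here. The original proof shows that each new direction lies in $\mathcal E$ provided that $U_k\neq0$. It does not show that $U_k\ne0$ for all $k<u$, and in this example $U_1=0$. The example is special, and we do not claim that such failure is typical.

## 3 Objective functions for estimating an envelope

### 3.1 The objective function and its properties

To look for an immaterial direction, we use
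$$D(w)=\log S[w]+\log M^{-1}[w],\qquad |w|=1 .$$
Up to a constant, this is the population FG objective at the hyperplane $w^\perp$. It is related to the matrices
$$H(t)=tM^{-1}+t^{-1}S-2I,\qquad t>0,$$
through $\min_tH(t)[w]=2e^{D(w)/2}-2$. Define
$$h(t)=\lambda_{\min}\{\Gamma^TH(t)\Gamma\},$$
$$\sigma^2=\min\Big\{1,\ \min_{t>0}h(t)\Big\},\qquad \sigma_0^2=\min\Big\{1,\ \min_{t\in\operatorname{spec}(\Omega_0)}h(t)\Big\}.$$

**Proposition 2.** *We have $D(w)\ge0$, with equality if and only if $w$ is an eigenvector of $M$ lying in $\mathcal E^\perp$. Consequently $0<\sigma\le\sigma_0\le1$.*

The identity
$$tH(t)[w]=M^{-1}[(tI-M)w]+U[w]\tag{3.1}$$
explains these numbers. The first, $\sigma$, is small when some direction in $\mathcal E$ is nearly an eigenvector of $M$ and carries almost no signal. The second, $\sigma_0$, is small only when this happens near an immaterial eigenvalue. We will see that $\sigma$ determines how much noise can be tolerated, while $\sigma_0$ determines the resulting error.

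### 3.2 Connections with previous work

Cook and Zhang (2018) gave a faster solver for the original stepwise objective. They also proposed envelope component screening, which discards eigenvectors of $\hat M$ sequentially. The idea of removing immaterial directions is present there, whereas our steps optimize over all admissible directions. Cook et al. (2016) pointed out that the 1D algorithm loses the advantages of maximum likelihood, and they proposed an iterative method for $J_n$. Zhang and Mai (2018) used the stepwise minima of the 1D algorithm to select $u$.

The closest finite-sample result known to us is Theorem 1 of Zhang et al. (2023), for an estimator that selects eigenvectors of $\hat M$. For sufficiently small input error $\eta$, it bounds the Frobenius error by $2\sqrt{2u}\,\eta/\Delta$, where $\Delta>0$ is the smallest gap among the eigenvalues considered. Our bounds need no such gap and concern an efficient estimator. Their bound can be the smaller one when the eigenvalues are well separated and the signal is weak.

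Several of our tools come from elsewhere. By (3.1), $\sigma$ is a relative version of the distance to uncontrollability (Eising 1984). Conjugacy constraints like ours appear in SIMPLS (de Jong 1993). Factorizations of nonnegative matrix polynomials are classical (Gohberg et al. 1982), and Gift and Woerdeman (2024) construct real ones from skew-symmetric Riccati solutions. Integrating a resolvent estimate over frequencies, as we do in Lemma A4, is familiar in control theory (Burq and Zworski 2004).

## 4 A reverse 1D algorithm

> **Algorithm 1.** The input is a pair of positive definite matrices $\hat M$ and $\hat S$. Start with an empty matrix $W_0$. For $k=0,\dots,d-1$:
>
> 1. Let $G_k$ be a basis of $\operatorname{span}(W_k)^\perp$. Put $R_k=G_k(G_k^T\hat MG_k)^{-1}G_k^T$ and $\mathcal V_k=\{w:W_k^T\hat Sw=0\}$.
> 2. Let $w_{k+1}$ be any global minimizer of
> $$D_k(w)=\log \hat S[w]+\log R_k[w]$$
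> over unit vectors $w\in\mathcal V_k$.
> 3. Put $\ell_{k+1}=D_k(w_{k+1})$ and $W_{k+1}=(W_k,w_{k+1})$.
>
> Return the orthogonal projection $\hat P$ onto $\operatorname{span}(W_{d-u})^\perp$.

When $u$ is known, only the first $d-u$ steps are needed.

**Proposition 3.** *For any input, $\ell_1\le\ell_2\le\dots\le\ell_d$. If $V_k$ is an orthonormal basis of $\mathcal V_k$, then*
$$2e^{\ell_{k+1}/2}=\min_{t>0}\lambda_{\min}\{V_k^T(tR_k+t^{-1}\hat S)V_k\}.\tag{4.1}$$
*If $v$ is a unit eigenvector for the smallest eigenvalue at a minimizing $t$, then $V_kv$ is a valid choice of $w_{k+1}$.*

**Remark 1.** By (4.1), no starting vector is required. A grid of spacing $\gamma$ in $\log t$ that covers a minimizer gives the right side of (4.1) to within a factor $\cosh(\gamma/2)$.

We measure the error of the input in two ways. Put $\eta_0=\|M^{-1/2}(\hat M-M)M^{-1/2}\|$. For arbitrary estimators, let
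$$\eta_1=\max\{\eta_0,\ \|S^{-1/2}(\hat S-S)S^{-1/2}\|\}.$$
If $U=BB^T$ and $\hat U=\hat B\hat B^T$, as in regression, let
$$\eta_2=\max\{\eta_0,\ \|M^{-1/2}(\hat B-B)\|\}.$$
The next proposition is our main result.

**Proposition 4.** *There are absolute constants $c,C>0$ such that the following hold for all $d$, all $M>0$ and $U\ge0$ with $0<u<d$, and every choice of minimizers in Algorithm 1.*

*(a) If $\eta_1\le c\sigma^2$, then*
$$\|\hat P-P\|\le C\,\frac{\eta_1}{\sigma_0^2},\qquad \ell_{d-u}\le C\eta_1,\qquad \ell_{d-u+1}\ge\frac{\sigma^2}{C}.$$

*(b) If $\eta_2\le c\sigma$, then*
$$\|\hat P-P\|\le C\,\frac{\eta_2}{\sigma_0},\qquad \ell_{d-u}\le C\eta_2^2,\qquad \ell_{d-u+1}\ge\frac{\sigma^2}{C}.$$

Since $\sigma>0$, part (a) gives Fisher consistency for every pair $(M,U)$. It also gives $\sqrt n$-consistency whenever $\hat M$ and $\hat U$ are $\sqrt n$-consistent. In that case $\#\{j:\ell_j>\gamma_n\}$ is consistent for $u$, provided that $\gamma_n\to0$ and $\sqrt n\gamma_n\to\infty$.

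**Remark 2.** Consider the normal linear model with $m$ fixed predictors whose sample covariance matrix is $S_X>0$. Take $B=\beta S_X^{1/2}$ and $\hat B=\hat\beta_{\rm OLS}S_X^{1/2}$. Then $n\hat M$ is Wishart with $n-m-1$ degrees of freedom, and $\sqrt n\,M^{-1/2}(\hat B-B)$ has independent standard normal entries.

For $N\ge k$, the singular values of an $N\times k$ standard normal matrix lie within $\sqrt k+\sqrt{2y}$ of $\sqrt N$ with probability at least $1-2e^{-y}$ (Davidson and Szarek 2001). Part (b) therefore shows that, if $n\sigma^2\ge C(d+m+y)$, then
$$\|\hat P-P\|\le \frac{C}{\sigma_0}\sqrt{\frac{d+m+y}{n}}$$
with probability at least $1-4e^{-y}$. This holds whatever the values of $u$ and $\Sigma$.

We next show that part (b) is optimal at individual parameter values. Say that $(M',B')$ is *within $\eta$* of $(M,B)$ if $\eta_2\le\eta$ when it is used as the input. Let $P'$ be the projection onto $\mathcal E_{M'}(B'B'^T)$.

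**Proposition 5.** *Fix any $(M,B)$ with $0<u<d$.*

*(a) If $\sigma_0<1$ and $\eta>0$, some $(M',B')$ within $\eta$ of $(M,B)$ has a $u$-dimensional envelope with $\|P'-P\|\ge c\min\{1,\eta/\sigma_0\}$.*

*(b) If $\sigma\le c$, some $(M',B')$ within $C\sigma$ of $(M,B)$ has a $u$-dimensional envelope with $\|P'-P\|=1$.*

A Fisher consistent procedure must return $P'$ on the input $(M',B')$. For these parameter values, no such procedure can improve on the rate $\eta_2/\sigma_0$ or the condition $\eta_2\le c\sigma$ by more than a constant.

The squares in Proposition 4(a) are needed in the worst case. For $M=I$ and $U=a e_1e_1^T$ with $a\le1$, both $\sigma^2$ and $\sigma_0^2$ are of order $a$. Rotating $e_1$ through an angle $\varphi$ gives $\eta_1\le a\varphi$.

Finally, the sequential estimator loses nothing to first order. Define the linear map
$$\mathcal L(X)=\Gamma^TM^{-1}\Gamma X\Omega_0+\Gamma^TS\Gamma X\Omega_0^{-1}-2X .$$

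**Proposition 6.** *Fix $M>0$ and $U\ge0$, and let $\hat M$ and $\hat U$ be $\sqrt n$-consistent. Write the estimate of $\mathcal E^\perp$ as $\operatorname{span}(\Gamma_0+\Gamma X)$. The map $\mathcal L$ is invertible, and both Algorithm 1 and the FG estimator satisfy*
$$X=-\mathcal L^{-1}\big(\Gamma^T\hat M^{-1}\Gamma_0\Omega_0+\Gamma^T\hat S\Gamma_0\Omega_0^{-1}\big)+o_p(n^{-1/2}).$$
*In particular, $\hat P-\hat P_{\rm FG}=o_p(n^{-1/2})$.*

In the normal linear model, $\hat P\hat\beta_{\rm OLS}$ thus has the limiting distribution of the envelope maximum likelihood estimator, without a Newton correction.

## 5 Conclusion

Building an envelope one direction at a time can fail. Building its complement by Algorithm 1 is always consistent, is first-order equivalent to FG optimization, and has an optimal finite-sample bound for weak signals.

The algorithm takes $d-u$ steps instead of $u$, so it costs more when $u$ is small. Our guarantees concern exact stepwise minimizers and positive definite input. We have not optimized the constants or studied numerical performance. Because $\sigma_0$ is truncated at one, Proposition 4 does not record the further gain from very strong signals, although Proposition 6 does so asymptotically.

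## A Appendix: Proofs and Technical Details

### A.1 Proposition 1

For $v=(\cos\vartheta,\sin\vartheta,0)^T$,
$$21\,M[v]\,S^{-1}[v]=(2+\sin2\vartheta)(2-\sin2\vartheta+9\sin^2\vartheta)\ge4+5\sin^2\vartheta .$$
For $g=\cos\psi\,v+\sin\psi\,e_3$, the Cauchy–Schwarz inequality then gives
$$(M[g]S^{-1}[g])^{1/2}\ge\cos^2\psi\,\{(4+5\sin^2\vartheta)/21\}^{1/2}+\sin^2\psi ,$$
with equality at $e_1$. Hence $\pm e_1$ are the only minimizers, and the Hessian on the sphere is positive definite there. Now $U_1=0$ and $M_1=\operatorname{diag}(2,4)$, so both $e_2$ and $e_3$ minimize the second objective. This proves (a).

For (b), let $(M',\beta')$ be near $(M,\beta)$. By the implicit function theorem, the first direction $g$ is a smooth function of $(M',\beta')$, and it is the only stationary point in a fixed neighborhood of $e_1$. The residual $b=(I-gg^T)\beta'$ vanishes at $(M,\beta)$. We claim that its derivative there maps onto $\operatorname{span}(e_2,e_3)$.

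The range is contained in that plane because $g^Tb=0$. Conversely, take a small $z=(z_2,z_3)^T$ and put
$$\beta'=\binom3z,\qquad M'=\begin{pmatrix}2&a^T\\a&N\end{pmatrix},\qquad a=\binom1\nu,\qquad N=\operatorname{diag}(2+\mu,4).$$
The vector $e_1$ is stationary exactly when $(N+zz^T-2I)a=6z$. This equation has the smooth solution
$$\nu=\frac{z_3(6-z_2)}{2+z_3^2},\qquad \mu=z_2(6-z_2-z_3\nu).$$
For this choice $g=e_1$ and $b=(0,z^T)^T$, which proves the claim.

In the sample, $\hat U=\tilde\beta\tilde\beta^T$ with $\tilde\beta=\hat\beta_{\rm OLS}S_X^{1/2}$, and $\sqrt n(\hat M-M,\tilde\beta-\beta)$ has a nondegenerate normal limit. Therefore $\sqrt n\,b$ converges to $(0,Z_2,Z_3)^T$ with $(Z_2,Z_3)$ nondegenerate normal.

In coordinates on $g^\perp$, the exponential of the second objective is
$$\hat M_1[w]\hat M_1^{-1}[w]-\frac{\hat M_1[w]\,(w^T\hat M_1^{-1}b)^2}{1+\hat M_1^{-1}[b]} .$$
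The eigenvalues $\lambda_i$ of $\hat M_1$ tend to $2$ and $4$. The first term exceeds one by at least a constant times the squared distance from $w$ to the nearest unit eigenvector $v_i$. The second term is $O(|b|^2)$. Thus a minimizer is within $O(|b|)$ of some $\pm v_i$, and the minimum near $v_i$ is $1-(v_i^Tb)^2/\lambda_i+O(|b|^3)$. The algorithm therefore selects a direction near $\pm e_3$ with limiting probability $\Pr(Z_3^2/4>Z_2^2/2)\in(0,1)$, and otherwise one near $\pm e_2$. ∎

### A.2 Propositions 2 and 3

For a unit vector $w$ we have $S[w]M^{-1}[w]\ge M[w]M^{-1}[w]\ge1$. Equality holds exactly when $Uw=0$ and $w$ is an eigenvector of $M$. In that case $w^\perp$ reduces $M$ and contains $\operatorname{span}(U)$, so $w\in\mathcal E^\perp$. The converse is immediate. By compactness, $D$ has a positive minimum on the unit sphere of $\mathcal E$, so $\sigma>0$. This proves Proposition 2.

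For Proposition 3 we drop the hats and write $R=R_0=M^{-1}$. Equation (4.1), the statement about eigenvectors and Remark 1 follow from $tr+s/t=2\sqrt{rs}\cosh\log(t\sqrt{r/s})$. Put
$$r_j=R_{j-1}[w_j],\qquad s_j=S[w_j],\qquad \rho_j=(r_js_j)^{1/2}=e^{\ell_j/2}.$$
By the Schur complement formula, $R_k[v]=\min_{z\in\operatorname{span}(W_k)}R[v+z]$. Hence $R_k$ is positive definite on $\mathcal V_k$, and
$$R_j=R_{j-1}-R_{j-1}w_jw_j^TR_{j-1}/r_j .$$

Stationarity of $w_j$ gives $y^TR_{j-1}w_j=2r_j\,y^Tw_j$ for $y\in\mathcal V_j$. For $v=\alpha w_j+y$ and $\gamma=\alpha+2w_j^Ty$, it follows that
$$R_{j-1}[v]=r_j\gamma^2+R_j[y],\qquad S[v]=s_j\alpha^2+S[y],\qquad |v|^2=\alpha\gamma+|y|^2.\tag{A1}$$
Consequently
$$(tR_{j-1}+S/t-2\rho_jI)[v]=\big(\sqrt{tr_j}\,\gamma-\sqrt{s_j/t}\,\alpha\big)^2+(tR_j+S/t-2\rho_jI)[y].$$
The left side is nonnegative by (4.1). Unless $t^2=s_j/r_j$, we can choose $\alpha$ so that the square vanishes. By continuity, the last term is nonnegative for all $t>0$. Thus $\rho_{j+1}\ge\rho_j$. ∎

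### A.3 A deterministic bound

In this subsection hats are still dropped. The input is any pair with $S\ge M=R^{-1}>0$, and $\mathcal E$ is *any* subspace of dimension $u\in(0,d)$. Put $Q=I-P$, write $v_1=Pv$ and $v_0=Qv$, and let
$$\Omega=\Gamma_0(\Gamma_0^TR\Gamma_0)^{-1}\Gamma_0^T .$$
The functions $H$ and $h$ are formed from the input. Suppose that $\varepsilon\ge0$ and $0<\sigma\le\sigma_0\le1$ satisfy:

- **(C1)** $S[v]\le(1+\varepsilon^2)\Omega[v]$ for $v\in\mathcal E^\perp$.
- **(C2)** $h(x)\ge\sigma^2$ for all $x>0$.
- **(C3)** $h(\lambda)\ge\sigma_0^2$ for every nonzero eigenvalue $\lambda$ of $\Omega$.

Let $\xi$ be the least number such that $|v_1^*\Phi v_0|\le\xi|v_1|_\Phi|v_0|_\Phi$ for all $v$ and for $\Phi=R,S$.

**Proposition A1.** *If $\varepsilon\le c\sigma$, then $\ell_{d-u}\lesssim\varepsilon^2$, $\ell_{d-u+1}\gtrsim\sigma^2$, and*
$$\|\hat P-P\|\lesssim\min\{\varepsilon/\sigma_0,\ (\xi+\varepsilon^2)/\sigma_0^2\}.$$

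The algorithm turns out to factor a quadratic matrix polynomial. Lemma A3 locates the zeros of its determinant, which will bound $\ell_{d-u}$. Lemma A4 shows that directions with small $\ell_j$ span a subspace nearly orthogonal to $\mathcal E$.

#### A.3.1 The factorization

Write $v=\sum_j\alpha_jw_j$ and $\gamma_j=\alpha_j+2\sum_{i>j}(w_j^Tw_i)\alpha_i$. Iterating (A1) gives
$$R[v]=\sum r_j\gamma_j^2,\qquad S[v]=\sum s_j\alpha_j^2,\qquad |v|^2=\sum\alpha_j\gamma_j .$$
Since $S\ge M$, we have $1\le\rho_1\le\dots\le\rho_d$. Put $\delta_0=0$ and $\delta_k=(1-\rho_k^{-2})^{1/2}$, and define
$$S_k[v]=\sum_{j\le k}\alpha_j^2/r_j+\sum_{j>k}s_j\alpha_j^2,\qquad L_k(t)=t^2R-2tI+S_k .$$
Then $(1-\delta_k^2)S\le S_k\le S$. Also $L_k(t)\ge0$ for real $t$, because $r_js_j\ge1$.

Let $\bar L_k(t)$ be the form $t^2R_k-2tI+S$ restricted to $\mathcal V_k$. The quadratic form of $L_k(t)$ is $\sum_{j\le k}r_j(t\gamma_j-\alpha_j/r_j)^2$ plus that of $\bar L_k(t)$ at $\sum_{j>k}\alpha_jw_j$. This is a triangular change of variables, so
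$$\det L_k(t)=\text{const}\cdot\prod_{j\le k}(t-1/r_j)^2\,\det\bar L_k(t),\tag{A2}$$
with a nonzero constant.

Define a real matrix $A$ by $\gamma_j(Av)=\alpha_j(v)/r_j$. It is upper triangular in the basis $(w_j)$. Hence it leaves $\mathcal Z_k=\operatorname{span}(W_k)$ invariant and has the positive eigenvalues $1/r_j$. The three sums above show that $RA+A^TR=2I$ and $A^TRA=S_d\le S$. Thus $K=I-RA$ is skew-symmetric, and
$$RA=I-K,\qquad S_kz=(I+K)Az\quad(z\in\mathcal Z_k).\tag{A3}$$

#### A.3.2 Preliminary inequalities

Vectors may now be complex. Put $\mathcal Q(p,q)=R[p]+S[q]-2\operatorname{Re}p^*q$. Since $S\ge M$,
$$\mathcal Q(p,q)\ge M[Rp-q]=R[p-Mq],\qquad \mathcal Q(p,q)\ge S^{-1}[Sq-p].\tag{A4}$$

The matrix $\Omega R$ is the $R$-orthogonal projection onto $\mathcal E^\perp$, and $\Omega[v]=\min_{y\in\mathcal E}M[v+y]\le M[v]$. For $v\in\mathcal E^\perp$, condition (C1) gives
$$\min_{y\in\mathcal E}S[v+y]\ge\Omega[v]\ge\frac{S[v]}{1+\varepsilon^2},$$
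$$\min_{y\in\mathcal E}R[v+y]=(\Gamma_0^TM\Gamma_0)^{-1}[\Gamma_0^Tv]\ge\frac{R[v]}{1+\varepsilon^2}.$$
Therefore $\xi\le\varepsilon$. For $\varepsilon\le1/2$ it follows that $\Phi[v_1]+\Phi[v_0]\le2\Phi[v]$ for $\Phi=R,S$. We use this without further mention.

For a real unit vector $v$, the function $F=H(x)[v]$ satisfies
$$(dF/d\log x)^2=(F+2)^2-4R[v]S[v]\le F(F+4).$$
Hence
$$\min\{1,h(x)^{1/2}\}\ \text{ is 2-Lipschitz in }\log x.\tag{A5}$$

Below, $p$ and $q$ are square-integrable vector functions, and $\langle\cdot\rangle$ denotes integration against a positive measure.

**Lemma A1.** *Let $K^*=-K$, and suppose that $M[(I-K)v]\le S[v]$ for all $v$. Then:*

*(a) $\|QKQ\|\le\varepsilon$.*

*(b) $|p^*Kq|\le2|p|_R|q|_S$.*

*(c) If $\operatorname{Re}\langle p^*Kq\rangle=0$, then $\langle M[Kq]\rangle$ and $\langle S^{-1}[Kp]\rangle$ are at most $4\langle\mathcal Q(p,q)\rangle$.*

*Proof.* Let $0\ne v\in\mathcal E^\perp$ satisfy $QKv=i\mu v$. Then
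$$(1+\mu^2)\Omega[v]=\Omega[(I-K)v]\le S[v]\le(1+\varepsilon^2)\Omega[v],$$
which gives (a). Part (b) follows from $|Kq|_M\le|q|_M+|(I-K)q|_M\le2|q|_S$.

Taking adjoints in the hypothesis gives $S^{-1}[(I+K)p]\le R[p]$. Expanding the squares now shows that both $M[Rp-(I-K)q]$ and $S^{-1}[Sq-(I+K)p]$ are at most $\mathcal Q(p,q)+2\operatorname{Re}p^*Kq$. Integration, (A4) and the triangle inequality give (c). ∎

**Lemma A2.** *Let $\tilde S$ be real symmetric with $(1-\delta^2)S\le\tilde S\le S$. Let $0<\theta\le\kappa\le1$, $\varepsilon,\delta\le\kappa/2$ and $\zeta=e^{i\theta}$. Suppose that*
$$\langle R[p]\rangle=\langle\tilde S[q]\rangle=a,\qquad \operatorname{Re}\langle p^*q\rangle=a\cos\theta,\tag{A6}$$
$$\operatorname{Re}\langle\zeta p_1^*Rp+\bar\zeta q_1^*\tilde Sq\rangle=2\operatorname{Re}\langle p_1^*q_1\rangle.\tag{A7}$$
*Put*
$$b^2=\langle R[p_1]+S[q_1]\rangle,\qquad e^2=\langle\mathcal Q(p_1,q_1)\rangle,\qquad \omega(\kappa)=\min\{\varepsilon,\xi/\kappa\}+\delta^2/\kappa .$$
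*Then*
$$\langle\mathcal Q(p,q)\rangle+\langle R[p_0-\Omega q_0]\rangle\lesssim(\theta+\delta+\varepsilon)^2a,\tag{A8}$$
$$e^2\le\tfrac12\theta^2b^2+C\omega(\kappa)\sqrt a\,(e+\kappa b).\tag{A9}$$

*Proof.* By (A6),
$$\langle\mathcal Q(p,q)\rangle=2a(1-\cos\theta)+\langle(S-\tilde S)[q]\rangle\lesssim(\theta+\delta)^2a .$$
Also $p_0-\Omega q_0=\Omega(Rp-q)-\Omega Rp_1$. By (A4) and the definition of $\xi$, its $R$-norm is at most $\mathcal Q(p,q)^{1/2}+\xi|p_1|_R$. This proves (A8).

Put $\chi=\operatorname{Re}\langle\zeta p_1^*Rp_0+\bar\zeta q_1^*Sq_0\rangle$. Equation (A7) can be rewritten as
$$e^2=(1-\cos\theta)b^2-\chi+\operatorname{Re}\langle\bar\zeta q_1^*(S-\tilde S)q\rangle .$$
The last term is $\lesssim\delta^2b\sqrt a$, and $|\chi|\lesssim\xi b\sqrt a$. It remains to show that also $|\chi|\lesssim\varepsilon\sqrt a(e+\kappa b)$.

Replacing $\zeta$ by $1$ changes $\chi$ by $\lesssim\theta\xi b\sqrt a$. Next,
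$$p_1^*Rp_0+q_1^*Sq_0=\{p_1^*R\Omega q_0+q_1^*Sq_0\}+p_1^*R(p_0-\Omega q_0).$$
The expression in braces is the semi-inner product of $(p_1,q_1)$ and $(\Omega q_0,q_0)$ associated with the nonnegative form $\mathcal Q$. We have
$$\mathcal Q(\Omega q_0,q_0)=S[q_0]-\Omega[q_0]\le\varepsilon^2\Omega[q_0],$$
so the braces contribute $\lesssim\varepsilon e\sqrt a$. By (A8), the other term contributes $\lesssim\xi\kappa b\sqrt a$. ∎

#### A.3.3 Zeros of the determinant

We use the following factorization theorem (Gohberg et al. 1982, Chapter 12). If a monic Hermitian matrix polynomial is positive semi-definite for all real $t$, then it equals $N(\bar t)^*N(t)$ for a monic matrix polynomial $N$ such that all zeros of $\det N$ lie in the closed upper half-plane.

**Lemma A3.** *Let $\tilde S$ be as in Lemma A2, with $\varepsilon,\delta\le\sigma/2$. Suppose that $L(t)=t^2R-2tI+\tilde S\ge0$ for all real $t$. If $\det L$ has a zero with argument $\theta\in(0,\sigma/2]$, then*
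$$\theta\le C_0(\varepsilon+\delta^2/\sigma)$$
*for an absolute constant $C_0$. Of (C1)–(C3), only the first two are needed.*

*Proof.* Applying the theorem to $R^{-1/2}LR^{-1/2}$ gives $L(t)=(tI-F^*)R(tI-F)$, with the spectrum of $F$ in the closed upper half-plane. Comparing coefficients shows that $K'=I-RF$ satisfies the hypothesis of Lemma A1.

Let $L(x\zeta)v=0$, with $x>0$, $\zeta=e^{i\theta}$ and $v\neq0$. Since $x\zeta I-F^*$ is invertible, $Fv=x\zeta v$. Put $p=xv$ and $q=v$, normalized so that $R[p]=1$, and let $\langle\cdot\rangle$ be a unit point mass. Multiplying $L(x\zeta)v=0$ by $\bar\zeta v^*$ and by $\bar\zeta v_1^*$ gives (A6) and (A7), with $a=1$.

By (C2), $e^2\ge\sigma^2x|v_1|^2$. Since $b^2=e^2+2x|v_1|^2$, we have $\sigma^2b^2\le3e^2$. Now (A9) with $\kappa=\sigma$ gives $e\lesssim\varepsilon+\delta^2/\sigma$.

Finally, $\zeta Rp=(I-K')q$ gives $\sin\theta=|p^*K'q|$. We have
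$$p^*K'q=p_0^*K'q_0+p^*K'q_1+p_1^*K'q_0 .$$
By Lemma A1(a), the first term has modulus at most $\varepsilon x|v|^2\le\varepsilon$. The other two are $\lesssim e$, by Lemma A1(c) applied to $(p_1,q_1)$. ∎

#### A.3.4 The span of the removed directions

**Lemma A4.** *There is an absolute $c_2>0$ such that, if $\varepsilon,\delta_k\le c_2\sigma$, then*
$$\tau:=\max\{|Pf|:f\in\mathcal Z_k,\ |f|=1\}\lesssim\omega(\sigma_0)/\sigma_0,$$
*where $\omega$ is formed with $\delta=\delta_k$.*

*Proof.* We run one argument twice. In the first round, $\kappa=\sigma$ and $\tau_*=0$. This round will show that $\tau$ is small. In the second round, $\kappa=\sigma_0$ and $\tau_*=\tau$.

Put $\theta=c_1\kappa$, $\zeta=e^{i\theta}$ and $\omega=\omega(\kappa)$. We choose $c_1$ small and then $c_2/c_1$ small. Until the final step, the implied constants depend on neither choice. Note that $\varepsilon+\delta+\omega\le4(c_2/c_1)\theta$.

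*Step 1: a pair satisfying Lemma A2.* Fix a real unit vector $f\in\mathcal Z_k$. With $A$ and $K$ from (A3), define for real $x$
$$q(x)=(\bar\zeta A-xI)^{-1}f,\qquad p(x)=\bar\zeta Aq(x)=xq(x)+f .$$
Let $\langle\cdot\rangle=(2\pi)^{-1}\int_{\mathbb R}\cdot\,dx$. Put $y=\operatorname{Im}q\in\mathcal Z_k$, so that $\operatorname{Im}p=xy$.

The rational functions $p$ and $q$ have no poles in the closed upper half-plane and are $O(1/|x|)$. By Cauchy's theorem, $p^T\Phi q$, $p^T\Phi p$ and $q^T\Phi q$ integrate to zero. Thus, for every real matrix $\Phi$,
$$\begin{gathered}\operatorname{Re}\langle p^*\Phi q\rangle=\operatorname{Re}\langle q^*\Phi p\rangle=2\langle x\,y^T\Phi y\rangle,\\ \operatorname{Re}\langle p^*\Phi p\rangle=2\langle x^2y^T\Phi y\rangle,\qquad \operatorname{Re}\langle q^*\Phi q\rangle=2\langle y^T\Phi y\rangle .\end{gathered}\tag{A10}$$
Closing the contour in the upper half-plane also gives $\langle y\rangle=f/2$. Hence
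$$\operatorname{Im}\langle p^*q\rangle=\tfrac12,\qquad \operatorname{Im}\langle p_1^*q_1\rangle=\tfrac12|f_1|^2 .\tag{A11}$$

Take $\tilde S=S_k$. By (A3),
$$\zeta Rp=(I-K)q,\qquad \bar\zeta\tilde Sq=(I+K)p,\qquad R[p]=\tilde S[q].$$
Therefore $a=\langle R[p]\rangle$ satisfies
$$\zeta a=\langle p^*q\rangle-\langle p^*Kq\rangle.\tag{A12}$$
By (A10), $\operatorname{Re}\langle p^*Kq\rangle=\operatorname{Re}\langle p_1^*Kq_1\rangle=0$, so (A6) holds. The two sides of (A7) differ by $\operatorname{Re}\langle q^*PKp-p^*PKq\rangle$, which also vanishes by (A10). Lemmas A1 and A2 both apply.

*Step 2: the component in $\mathcal E$.* Put $\nu(x)=x^2R[y_1]+S[y_1]$ and $\mu(x)=\nu(x)-2x|y_1|^2$. By (A10), $b^2=2\langle\nu\rangle$ and $e^2=2\langle\mu\rangle$. For $x\le0$ we have $\nu\le\mu$. For $x>0$ we have $\mu=xH(x)[y_1]\ge0$, and $\kappa^2\nu\le9\mu$ outside the set
$$\mathcal B=\{x>0:h(x)<\kappa^2/4\}.$$
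Hence
$$\kappa^2b^2\le9e^2+4\kappa^2\langle1_{\mathcal B}\,x|y_1|^2\rangle .$$

In the first round, $\mathcal B$ is empty by (C2). In the second round, $\tau\le1/2$, so $|y_1|^2\le2\tau^2|y_0|^2$. By (C3) and (A5), each $x\in\mathcal B$ satisfies $|\log(x/\lambda)|>\kappa/4$ for every nonzero eigenvalue $\lambda$ of $\Omega$. Since $(x-\lambda)^2/\lambda\ge x\log^2(x/\lambda)$, on $\mathcal B$ we have
$$\frac{\kappa^2}{16}\,x|y_0|^2\le R[(xI-\Omega)y_0]=R[\operatorname{Im}(p_0-\Omega q_0)].$$
By (A8), in either round $\kappa^2b^2\lesssim e^2+\tau_*^2\theta^2a$.

Put $g=e+\kappa b$. Combining this with (A9) gives
$$g^2\lesssim c_1^2g^2+\omega\sqrt a\,g+\tau_*^2\theta^2a .$$
For small $c_1$, we obtain
$$g\lesssim(\omega+\tau_*\theta)\sqrt a\lesssim\theta\sqrt a.\tag{A13}$$

*Step 3: the bound $\theta a\lesssim1$.* By (A11) and (A12),
$$a\sin\theta\le\tfrac12+|\langle p^*Kq\rangle| .$$
Apply Lemma A1(c) to $(p,q)$ and to $(p_1,q_1)$. With (A8) and (A13), this gives
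$$|\langle p^*Kq-p_0^*Kq_0\rangle|\lesssim e\sqrt a,\qquad \langle M[Kq_0]+S^{-1}[Kp_0]\rangle\lesssim\theta^2a.\tag{A14}$$

Define functions with values in the complexification of $\mathcal E^\perp$ by
$$q'=-(xI+i\Omega)^{-1}f_0,\qquad p'=xq'+f_0=-i\Omega q' .$$
Diagonalizing $\Omega$ shows that $\langle R[p']\rangle=\langle\Omega[q']\rangle=|f_0|^2/2$. By (C1), $\langle S[q']\rangle\le1$. The differences $p''=p_0-p'$ and $q''=q_0-q'$ satisfy $p''=xq''$. Lemma A1(a) then gives
$$|p''^*Kq''|\le\varepsilon|x||q''|^2=\varepsilon|p''^*q''|\le\varepsilon|p''|_R|q''|_S .$$
Now expand
$$p_0^*Kq_0=p''^*Kq''+p'^*Kq_0+p_0^*Kq'-p'^*Kq' .$$
After integration, the first term is $\lesssim\varepsilon(a+1)$. The middle two are $\lesssim\theta\sqrt a$ by (A14), and the last is $\lesssim1$ by Lemma A1(b). Altogether,
$$\theta a\lesssim1+\theta\sqrt a+(\varepsilon+\omega+\tau_*\theta)a .$$
The last term can be absorbed when $c_2/c_1$ and $\tau_*$ are small. Since $\theta\sqrt a\le\sqrt{\theta a}$, we obtain $\theta a\lesssim1$.

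*Step 4: conclusion.* By (A11), (A4), (A13) and Step 3,
$$|f_1|^2=2\operatorname{Im}\langle(p_1-Mq_1)^*q_1\rangle\le2eb\lesssim\frac{g^2}{\kappa}\lesssim\frac{\omega^2}{c_1\kappa^2}+c_1\tau_*^2 .$$
Maximize over $f$. The first round gives $\tau^2\lesssim c_2^2/c_1$, which is as small as the second round requires. In the second round, the term $c_1\tau^2$ is absorbed on the left, and the lemma follows. ∎

#### A.3.5 Proof of Proposition A1

We prove by induction that $\delta_k\le2C_0\varepsilon$ for $k\le d-u$. This is true for $k=0$. Suppose it holds for some $k<d-u$. For small $c$, we then have $\delta_k^2/\sigma\le\varepsilon$ and $2C_0\varepsilon<\sigma/2$.

Put $R^\circ=PRP+QRQ$ and $S^\circ=PSP+\Omega$. Then $S^\circ\ge(R^\circ)^{-1}$, because $\Gamma^TS\Gamma\ge\Gamma^TM\Gamma\ge(\Gamma^TR\Gamma)^{-1}$. Join $(R,S,S_k)$ to $(R^\circ,S^\circ,S^\circ)$ by a line segment, and let the third component play the role of $\tilde S$.

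Along the segment, $\Omega$ and $h$ do not change. The conditions $S\ge R^{-1}$, (C1), $(1-\delta_k^2)S\le\tilde S\le S$ and $L(t)\ge0$ are all preserved by convex combinations. By Lemma A3 and conjugation symmetry, no zero of $\det L$ ever satisfies $2C_0\varepsilon<|\arg t|\le\sigma/2$.

The $2d$ zeros are nonzero and move continuously. Hence the number of zeros in the sector $|\arg t|\le2C_0\varepsilon$ is constant along the segment. At the block diagonal end, each of the $d-u$ nonzero eigenvalues of $\Omega$ contributes a double zero. Thus $\det L_k$ has at least $2(d-u)>2k$ zeros in the sector.

By (A2), $\bar L_k(xe^{i\theta})$ has a null vector $v\ne0$ for some $x>0$ and $|\theta|\le2C_0\varepsilon$. Dividing the corresponding quadratic form by $xe^{i\theta}$ and taking real parts gives
$$\cos\theta\,(xR_k[v]+S[v]/x)=2|v|^2 .$$
By (4.1), $\rho_{k+1}\le1/\cos\theta$. Therefore $\delta_{k+1}\le|\sin\theta|\le2C_0\varepsilon$, which completes the induction.

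It follows that $\ell_{d-u}=-\log(1-\delta_{d-u}^2)\lesssim\varepsilon^2$. For $k=d-u$ we have $\|\hat P-P\|=\tau$, so Lemma A4 gives the error bound.

Finally, $\mathcal Z_{d-u+1}$ meets $\mathcal E$ nontrivially, so $\tau=1$ for $k=d-u+1$. If both $\varepsilon$ and $\delta_{d-u+1}$ were at most $c_3\sigma$, for a small enough absolute $c_3$, Lemma A4 would give $\tau<1$. Taking $c\le c_3$, we conclude that $\ell_{d-u+1}\ge\delta_{d-u+1}^2>c_3^2\sigma^2$. ∎

### A.4 Proposition 4

We restore the hats and apply Proposition A1 with $\mathcal E$ equal to the true envelope. Put $\hat\Omega_0=(\Gamma_0^T\hat M^{-1}\Gamma_0)^{-1}$. In both parts,
$$(1-\eta_0)\Omega_0\le\hat\Omega_0\le(1+\eta_0)\Omega_0.\tag{A15}$$

(a) Write $\eta=\eta_1$ and $\phi=(1+\eta)/(1-\eta)$. Multiplying $\hat S$ by $\phi$ leaves the directions unchanged and adds $\log\phi\lesssim\eta$ to each $\ell_j$. We have
$$\phi\hat S\ge(1+\eta)S\ge\hat M,\qquad \Gamma_0^T(\phi\hat S)\Gamma_0\le\phi^2\hat\Omega_0 .$$
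Thus the input $(\hat M,\phi\hat S)$ satisfies (C1) with $\varepsilon^2=\phi^2-1\lesssim\eta$. Since $\mathcal E$ reduces $M^{-1}$ and $S$, we also have $\xi\lesssim\eta$. Moreover,
$$x\hat M^{-1}+\phi\hat S/x-2I\ge H\{x/(1+\eta)\}.$$
By (A15) and (A5) for the population pair, conditions (C2) and (C3) hold with $\sigma/2$ and $\sigma_0/2$. Proposition A1 now gives (a).

(b) Write $\eta=\eta_2$. For $v\in\mathcal E^\perp$ we have $\hat U[v]\le\eta^2M[v]$. The canonical correlations between $\mathcal E$ and $\mathcal E^\perp$ under $\hat M$ are $\lesssim\eta$, so $\Gamma_0^T\hat M\Gamma_0\le(1+C\eta^2)\hat\Omega_0$. Hence (C1) holds with $\varepsilon\lesssim\eta$.

For a unit vector $v\in\mathcal E$, put $N=H(x)[v]^{1/2}$, and let $\hat N$ be its sample version. Both $|(\hat M-M)v|_{M^{-1}}$ and $|(\hat B-B)^Tv|$ are at most $\eta|v|_M$. Also $M[v]/x\le N^2+2$. By (3.1) and the triangle inequality,
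$$\hat N\ge(1+\eta)^{-1/2}\{N-\sqrt2\,\eta(N+\sqrt2)\}.$$
Therefore $\min\{1,\hat N\}\ge\min\{1,N\}-C\eta$. With (A15) and (A5), this gives (C2) and (C3) with $\sigma/2$ and $\sigma_0/2$. Proposition A1 gives (b). ∎

### A.5 Proposition 5

Suppose that $w\in\mathcal E$ is a unit vector with $H(t)[w]=\kappa^2\le1$, and put $y=(M-tI)w\in\mathcal E$. By the definition of $H$ and by (3.1),
$$M^{-1}[w]\le3/t,\qquad M[w]\le3t,\qquad M^{-1}[y]+|B^Tw|^2=t\kappa^2 .$$
In particular $|w^Ty|\lesssim t\kappa$. For a vector $z$ with $|z|_{M^{-1}}\lesssim\varphi/\sqrt t$ and $\varphi\le2$, define
$$M'=M+zy^T+yz^T+(w^Ty)zz^T,\qquad B'=B+zw^TB.\tag{A16}$$
The preceding bounds show that $(M',B')$ is within $C\varphi\kappa$ of $(M,B)$.

(a) Choose a unit eigenvector $v\in\mathcal E^\perp$ of $M$, with eigenvalue $t$, and a unit vector $w\in\mathcal E$ such that $H(t)[w]=\sigma_0^2$. Let $O$ be the rotation through an angle $\varphi\le\pi/2$ in the plane of $w$ and $v$. With $z=Ow-w$, (A16) gives $M'=OMO^T$ and $B'=OB$. The new envelope is $O\mathcal E$, so $\|P'-P\|=\sin\varphi$. Take $\varphi=\min\{\pi/2,c\eta/\sigma_0\}$.

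(b) Choose $t$ and $w$ with $H(t)[w]=\sigma^2$, and take $z=-w$ in (A16). For small $\sigma$, we have $M'>0$, $M'w=tw$ and $B'^Tw=0$. Let $v\in\mathcal E^\perp$ be an eigenvector of $M$. The $u$-dimensional subspace
$$\mathcal F=(\mathcal E\cap w^\perp)\oplus\operatorname{span}(v)$$
reduces $M'$ and contains $\operatorname{span}(B')$.

An arbitrarily small change within $\mathcal F$ makes the eigenvalues of $M'$ on $\mathcal F$ simple, with none of the corresponding eigenvectors orthogonal to $\operatorname{span}(B')$. The envelope is then $\mathcal F$. Since $v\in\mathcal F\cap\mathcal E^\perp$, we have $\|P'-P\|=1$. ∎

### A.6 Proposition 6

In an eigenbasis of $\Omega_0$, the map $\mathcal L$ multiplies the column with eigenvalue $\lambda$ by $\Gamma^TH(\lambda)\Gamma\ge\sigma^2I$. It is therefore invertible. It suffices to prove the expansion with remainder $o(\eta)$ along deterministic sequences with $\eta=\eta_1\to0$. Put $\hat R=\hat M^{-1}$ and $Z=\Gamma_0+\Gamma X$.

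Consider Algorithm 1 first. Rescale $\hat S$ as in Section A.4, which changes $\Gamma^T\hat S\Gamma_0$ by only $O(\eta^2)$. Proposition 4(a) gives $X=O(\eta)$. With $A$ and $K$ from (A3), write $AZ=Z\Lambda$. By Lemma A1, $K$ is bounded and $QKQ\to0$. Thus
$$Z^T\hat RZ\Lambda=Z^T(I-K)Z\to I,$$
so $\Lambda\to\Omega_0$.

The matrix $S_{d-u}$ of Section A.3.1 satisfies $S_{d-u}w_j=\rho_j^{-2}\hat Sw_j$ for $j\le d-u$. Hence $S_{d-u}Z=\hat SZN$ for some matrix $N$, and $N\to I$ because $\delta_{d-u}\to0$. Eliminating $K$ from (A3) gives
$$\hat RZ\Lambda+\hat SZN\Lambda^{-1}=2Z .$$
Multiply on the left by $\Gamma^T$. Since $\Gamma^T\hat RZ$ and $\Gamma^T\hat SZ$ are $O(\eta)$, we obtain
$$\mathcal L(X)+\Gamma^T\hat R\Gamma_0\Omega_0+\Gamma^T\hat S\Gamma_0\Omega_0^{-1}=o(\eta).\tag{A17}$$

Now consider the FG estimator. In terms of a basis $Z$ of the orthogonal complement, $J_n$ equals a constant plus
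$$\log\det(Z^T\hat RZ)+\log\det(Z^T\hat SZ)-2\log\det(Z^TZ).$$
The population version is nonnegative. It vanishes exactly when $\operatorname{span}(Z)$ reduces $M$ and $UZ=0$, that is, when $\operatorname{span}(Z)=\mathcal E^\perp$. Compactness of the Grassmann manifold therefore gives $X\to0$. The stationarity equation is
$$\hat RZ(Z^T\hat RZ)^{-1}+\hat SZ(Z^T\hat SZ)^{-1}=2Z(Z^TZ)^{-1}.$$
Multiplying by $\Gamma^T$ gives (A17) with remainder $o(\eta+\|X\|)$. Since $\mathcal L$ is invertible, $X=O(\eta)$, and (A17) holds as written. The projection is a smooth function of $X$, so the last assertion follows. ∎
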